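\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\newtheorem{thm}{Theorem}
\newtheorem{lema}{Lemma}[section]
\newtheorem{prop}[lema]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lema]{Remark}

\begin{document}

\title[Normal holonomy in symmetric spaces]{The normal holonomy of submanifolds of complex space forms and compact symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

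\begin{abstract}
We extend the Normal Holonomy Theorem beyond spaces of constant curvature. For an analytic submanifold of a symmetric space of compact type and rank $r$, the normal holonomy representation has two parts. One is an $s$-representation up to the centre. The other is a sum of tensor products of a standard representation of a classical group with a representation whose dimension is bounded in terms of $r$ alone. For analytic submanifolds and smooth $CR$-submanifolds of complex space forms, every irreducible summand is transitive on the sphere or is an $s$-representation up to the centre, with finitely many possible exceptions. We also show that $SU(2)$ and $Spin(7)$ are normal holonomy groups of totally real surfaces, and that in quaternionic hyperbolic spaces every representation of a compact connected semisimple group occurs.
\end{abstract}

\maketitle

\section{Introduction}

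This paper is concerned with the holonomy group of the normal connection when the ambient space does not have constant curvature.

In a real space form this group is described by Olmos' \emph{Normal Holonomy Theorem} \cite{Ol90}. On the complement of its fixed vectors, the restricted normal holonomy group acts as an $s$-representation, that is, as the isotropy representation of a semisimple Riemannian symmetric space. Much of the theory of isoparametric and homogeneous submanifolds rests on this fact \cite{BCO}, as does the geometric proof of Berger's theorem \cite{Ol05}. Di Scala and Vittone \cite{DV} asked whether it extends to other ambient spaces, beginning with complex space forms.

The known answers concern special classes of submanifolds. Complex submanifolds were treated in \cite{AD,DV}, with Berger type refinements in \cite{CDO,CO}. Coisotropic submanifolds and certain non-full totally real submanifolds were treated in \cite{DV}. See also \cite{BGP} for maximal totally complex submanifolds of $\HH P^n$. The obstacle in general is that the ambient curvature enters the Ricci equation and destroys the Bianchi identity on which Olmos' proof is based. Lifting through the Hopf fibration restores the identity, but changes the holonomy group \cite[Section 5]{DV}. To our knowledge, no structure theorem was known even for general $CR$-submanifolds of $\C P^n$.

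We prove such a theorem in every symmetric space of compact type, with no assumption on the position of the tangent spaces. We need two definitions. A Lie algebra $\h\subset\so(E)$ is an \emph{$s$-representation up to the centre} if $[\mathfrak k,\mathfrak k]\subset\h\subset\mathfrak k$ for some $s$-representation $\mathfrak k\subset\so(E)$. For $\K=\R,\C,\HH$, let $\g(m)$ be the algebra of skew-Hermitian $m\times m$ matrices, and let $\s(m)=\so(m),\su(m),\mathfrak{sp}(m)$ respectively. The \emph{width} of an irreducible algebra $\h\subset\so(E)$ is the least $w$ for which one can write
\[
E=\K^{m\times w},\qquad \h=\s(m)\oplus\h',\qquad \h'\subset\g(w),
\]
with $\s(m)$ acting on the left and $\h'$ on the right. Taking $\K=\R$ and $m=1$ shows that the width is at most $\dim E$.

\begin{thm}\label{T1}
For each $r$ there is a constant $w(r)$ with the following property. Let $N$ be a symmetric space of compact type and rank $r$, or a complex hyperbolic space (with $r=1$). Let $M\subset N$ be a connected analytic submanifold. Then there is an orthogonal decomposition
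\[
\nu_pM=\nu_s\oplus E_1\oplus\dots\oplus E_t
\]
such that the normal holonomy algebra acts on $\nu_s$ as an $s$-representation up to the centre, and on each $E_i$ irreducibly with width at most $w(r)$.
\end{thm}

The constant depends neither on $\dim N$ nor on $\dim M$. In complex space forms we can also control the summands of small width. This gives the alternative familiar from the theorem of Berger and Simons \cite{Si}.

\begin{thm}\label{T2}
There is an absolute constant $k_0$ with the following property. Let $M$ be a connected submanifold of a complex space form which is either analytic or a smooth $CR$-submanifold. Let $E\subset\nu_pM$ be an irreducible summand of the restricted normal holonomy representation with $\dim E>k_0$. Then the action on $E$ is transitive on the unit sphere, or is an $s$-representation up to the centre.
\end{thm}

So only finitely many other irreducible representations can occur in all complex space forms together. Our last result shows that Olmos' theorem does not extend word for word, even to $CR$-submanifolds. It also shows that the tensor products in Theorem \ref{T1} are needed, that $w(r)$ is unbounded, and that Theorem \ref{T1} fails in noncompact type already in rank one.

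\begin{thm}\label{T3}\
\begin{enumerate}
\item The non-flat complex space forms of complex dimension $3$ and $5$ contain analytic totally real surfaces with restricted normal holonomy group $SU(2)\subset SO(4)$ and $Spin(7)\subset SO(8)$ respectively.
\item Let $\h'\subset\so(r)$ be absolutely irreducible and let $m=lr$, with $l,r\geq3$. Then $\so(m)\oplus\h'$ acting on $\R^{m\times r}$ is a summand of the normal holonomy representation of an analytic submanifold of a complex Grassmannian of rank $r$.
\item Every connected semisimple subgroup of $SO(k)$ is the normal holonomy group of a homogeneous minimal submanifold of codimension $k$ in $\HH H^{k+1}$.
\end{enumerate}
\end{thm}

We do not compute $w(r)$ or $k_0$. Nor do we decide whether the centre can really be missing from a large non-transitive summand, or which of the large transitive groups occur.

The proofs use weak curvature tensors. These come from Lorentzian holonomy \cite{Ga,Le}, and were applied to the normal holonomy of spacelike submanifolds in \cite{La}. Here we need tensors that satisfy the Bianchi identity only on a subspace of bounded codimension. We also borrow from \cite{DV} the idea of lifting the submanifold, but our lift is algebraic and is adapted to the holonomy algebra.

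\section{Preliminaries and basic facts}

\subsection{Weak curvature tensors}

Let $E$ be a Euclidean space. We identify multivectors with forms, and $\Lambda^2E$ with $\so(E)$ by $(u\wedge v)z=\la v,z\ra u-\la u,z\ra v$. Thus $|Z|^2=-\frac12\tr Z^2$. For a subspace $U\subset E$, the subscript $U$ denotes orthogonal projection to $\Lambda^pU$, that is, restriction of forms. A relation holds \emph{on $U$} if it holds after this projection. For $Z\in\Lambda^2E$ we have
\begin{equation}\label{rank}
\rk Z\leq\rk Z_U+2\codim U .
\end{equation}
If a smooth family $Z(t)$ has rank at most $q$, then $Z'(t)$ has rank at most $2q$. Indeed, on the dense set where the rank is locally constant, the form $Z'(t)$ vanishes on $\ker Z(t)$.

Let $\h\subset\Lambda^2E$ be a linear subspace. We identify $E\otimes\h$ with $\mathrm{Hom}(E,\h)$ and define $\partial:E\otimes\h\to\Lambda^3E$ by $\partial(u\otimes Z)=u\wedge Z$. Its image is denoted by $E\wedge\h$. Up to sign, $\partial Q$ is the cyclic sum
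\[
\la Q(x)y,z\ra+\la Q(y)z,x\ra+\la Q(z)x,y\ra .
\]
The elements of $\ker\partial$ are the \emph{weak curvature tensors} of $\h$.

Let $T$ be a Euclidean or Lorentzian vector space, with an orthonormal basis $e_l$ of signs $\epsilon_l$. Let $\alpha:T\times T\to E$ be symmetric, and define $A_\xi$ by $\la A_\xi X,Y\ra=\la\alpha(X,Y),\xi\ra$. Put
\begin{align*}
R^\alpha(X,Y)&=\sum_l\epsilon_l\,\alpha(X,e_l)\wedge\alpha(Y,e_l),\\
Q^\alpha_X&=\sum_l\epsilon_l\,\alpha(X,e_l)\otimes R^\alpha(X,e_l).
\end{align*}
Then $\la R^\alpha(X,Y)\xi,\zeta\ra=\la[A_\xi,A_\zeta]X,Y\ra$ and $Q_X^\alpha(\xi)=R^\alpha(X,A_\xi X)$.

\begin{lema}\label{bianchi}
We have $\partial Q^\alpha_X=0$. If $Q_X^\alpha=0$ for all $X$, then $R^\alpha=0$.
\end{lema}

\begin{proof}
The expression $\alpha(X,e_l)\wedge\alpha(X,e_j)\wedge\alpha(e_l,e_j)$ is skew in $l,j$, which gives the first assertion.

Suppose that all $Q^\alpha_X$ vanish, and let $P=[A_\zeta,A_\eta]$. Then $\la PX,A_\xi X\ra=0$ for all $X$, so $P$ commutes with every $A_\xi$. Hence $\tr P^{j+1}=\tr[P^jA_\zeta,A_\eta]=0$ for $j\geq0$, and $P$ is nilpotent. In the Euclidean case this gives $P=0$. In the Lorentzian case a nonzero nilpotent skew operator has just one nontrivial Jordan block, of size $3$. So its image is a plane $\Pi$ on which it acts as a nonzero nilpotent map. The operators $A_\zeta,A_\eta$ preserve $\Pi$, and their restrictions commute with $P|_\Pi$. They are therefore polynomials in $P|_\Pi$ and commute with each other. This says that $P|_\Pi=0$, a contradiction.
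\end{proof}

\subsection{Normal holonomy}

Submanifolds are immersed. Since we study the restricted group $\Hol^0_p(M,\nabla^\perp)$, we may take $M$ and $N$ simply connected. An invariant subspace of $\nu_pM$ then defines a parallel subbundle $E\subset\nu M$. We write $\nabla$ for its connection and $R$ for its curvature. The holonomy algebras of $E$ form a parallel subbundle $\h\subset\Lambda^2E$, and every ideal also defines a parallel subbundle. By the Ambrose--Singer theorem, $\h$ is the smallest parallel subbundle containing the values of $R$. If $M$ is analytic, then $\h$ is unchanged when $M$ is replaced by a connected open subset \cite[II.10]{KN}.

\subsection{The Ricci equation}\label{ricci}

We give $\K^{m\times w}$ the scalar product $\mathrm{Re}\tr X^*Y$. This space is the tangent space of a Grassmannian, whose curvature tensor is a positive multiple of
\begin{equation}\label{grass}
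G(X,Y)Z=(XY^*-YX^*)Z+Z(Y^*X-X^*Y).
\end{equation}
The first summand is $\sum_\mu(X\mu\wedge Y\mu)Z$, where $\mu$ runs through a real orthonormal basis of $\K^{w\times w}$.

Let $N$ be of compact type and rank $r$. By Cartan's classification, it is locally the product of a factor $N_0$, of dimension bounded in terms of $r$, and of Grassmannians whose ranks $w$ add up to at most $r$. Its curvature tensor is therefore
\[
\overline R(X,Y)=\sum_sL_sX\wedge L_sY+\Omega(X,Y)+\overline R^{\,0}(X,Y).
\]
Here the $L_s$ are at most $4r^2$ right multiplications, and $\overline R^{\,0}$ is the curvature of $N_0$. The form $\Omega$ takes values in the parallel bundle $\mathfrak j\subset\so(TN)$ of right multiplications by skew-Hermitian matrices. This bundle lies in the span of the $L_s$, and its curvature is $\mathrm{ad}\,\Omega$. In this case we put $\epsilon=1$.

A non-flat complex space form has, after scaling, the curvature tensor
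\[
\overline R(X,Y)=\epsilon\,(X\wedge Y+JX\wedge JY)+\omega(X,Y)J,\qquad \omega(X,Y)=-2\epsilon\la JX,Y\ra,
\]
with $\epsilon=\pm1$. The term $X\wedge Y$ does not contribute to the Ricci equation. So here we use the single operator $L_1=J$, with $\mathfrak j=\R J$, $\Omega=\omega J$ and $\overline R^{\,0}=0$.

Let $E\subset\nu M$ be parallel, and let $\alpha$ be the $E$-component of the second fundamental form. For $X\in TM$ and $j\in\mathfrak j$ put $F_sX=(L_sX)_E$ and $f(j)=j_E$. Define
\begin{equation}\label{data}
\begin{split}
R_0(X,Y)&=R^\alpha(X,Y)+\epsilon\sum_sF_sX\wedge F_sY,\\
\beta_sX&=\sum_l\alpha(X,e_l)\wedge F_se_l .
\end{split}
\end{equation}
The Ricci equation reads
\begin{equation}\label{eqricci}
R=R_0+f(\Omega)+\overline R^{\,0}_E .
\end{equation}
Differentiating $\la j\xi,\zeta\ra$ and using the Weingarten formula, we obtain
\begin{equation}\label{df}
(\nabla_Xf)(j)=\sum_l\alpha(X,e_l)\wedge(je_l)_E\ \in\ \mathrm{span}\{\beta_sX\}.
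\end{equation}

\section{Rigid algebras}

We call a linear subspace $\h\subset\Lambda^2E$ \emph{$D$-rigid} if, for every $U\subset E$ of codimension at most $D$, the only $Q\in U\otimes\h$ with $(\partial Q)_U=0$ is $Q=0$.

In that case $\h_U$ is $(D-\codim U)$-rigid. Moreover, every nonzero $Z\in\h$ has rank greater than $D$. Otherwise we could take $u\notin\ker Z$, $U=\ker Z\oplus\R u$ and $Q=u\otimes Z$.

\begin{lema}\label{division}
Let $\h$ be $p$-rigid, let $v_1,\dots,v_p\in E$ be independent, and let $\gamma_s\in\Lambda^2E$ satisfy $\sum v_s\wedge\gamma_s\in E\wedge\h$. Then there are vectors $\eta_{st}=\eta_{ts}$ such that $\gamma_s-\sum_tv_t\wedge\eta_{st}\in\h$ for all $s$.
\end{lema}

\begin{proof}
Write $\sum v_s\wedge\gamma_s=\partial Q$ and let $V$ be the span of the $v_s$. Rigidity on $V^\perp$ gives $Q=\sum v_s\otimes Z_s$ with $Z_s\in\h$. So $\sum v_s\wedge(\gamma_s-Z_s)=0$. The lemma follows from the exactness of the Koszul sequence $S^2V\otimes E\to V\otimes\Lambda^2E\to\Lambda^3E$.
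\end{proof}

We now show that most irreducible algebras are rigid. Let $Z_i$ be an orthonormal basis of $\h$. For $Q=\sum u_i\otimes Z_i$ we have
\begin{equation}\label{norm}
|\partial Q|^2=|Q|^2-S(Q),\qquad S(Q)=\sum_{i,j}\la Z_iu_j,Z_ju_i\ra .
\end{equation}
We attach three numbers to $\h$, all taken to be zero if $\h=0$:
\[
\sigma=\max_{|Q|=1}S(Q),\qquad \kappa=\max_{Z\in\h,\ |Z|=|v|=1}|Zv|^2,\qquad C=\frac{2\dim\h}{\dim E}.
\]

\begin{lema}\label{estimates}
Let $\h$ be an ideal of an irreducible subalgebra of $\so(E)$.
\begin{enumerate}
\item If $\sigma+2D\kappa<1$, then $\h$ is $D$-rigid.
\item $\sigma,\kappa\leq C$.
\item If $E$ is the sum of $l$ isomorphic $\h$-modules, then $\sigma,\kappa\leq1/l$.
\item If $\h=\h_1\oplus\h_2$ is a sum of ideals, then $\kappa\leq\kappa_1+\kappa_2$ and $\sigma\leq\max(\sigma_1,\sigma_2)+\sqrt{C_1C_2}$.
\end{enumerate}
\end{lema}

\begin{proof}
(1) Suppose that $u_i\in U$ and $(\partial Q)_U=0$. Let $v_a$ be an orthonormal basis of $U^\perp$. Then
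\begin{align*}
(1-\sigma)|Q|^2\leq|\partial Q|^2&\leq\sum_a|\iota_{v_a}\partial Q|^2=\sum_a\Big|\sum_iu_i\wedge Z_iv_a\Big|^2\\
&\leq2\sum_a\Big|\sum_iu_i\otimes Z_iv_a\Big|^2\leq2D\kappa|Q|^2 .
\end{align*}

(2) The symmetric operator $-\sum Z_i^2$ commutes with the irreducible algebra, so it is a scalar. Taking traces gives $\sum_i|Z_iv|^2=C|v|^2$. Both bounds follow by Cauchy--Schwarz, and so does the bound $|\sum Z_iu_i|^2\leq C|Q|^2$.

(3) For $l=1$ the bound on $\kappa$ is clear, and the bound on $\sigma$ follows from \eqref{norm}, for any subspace $\h$. In general $S$ is a sum over the $l$ summands, and on each summand the $\sqrt l\,Z_i$ are orthonormal.

(4) The two ideals are orthogonal, because the centre has dimension at most one. This gives the bound on $\kappa$. If $Z_i\in\h_1$ and $Z_j\in\h_2$, they commute, so $\la Z_iu_j,Z_ju_i\ra=\la Z_ju_j,Z_iu_i\ra$. By the last bound in (2), the mixed terms of $S(Q_1+Q_2)$ add up to at most $2\sqrt{C_1C_2}\,|Q_1||Q_2|$.
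\end{proof}

We call an irreducible algebra \emph{classical} if it is one of the following.
\begin{enumerate}
\item[(I)] $\s(n)$ acting on itself or on the traceless Hermitian matrices; $\su(n)$ or $\mathfrak u(n)$ acting on $S^2\C^n$ or $\Lambda^2\C^n$.
\item[(II)] $\s(m)\oplus\s(w)$ acting on $\K^{m\times w}$, possibly extended by $\mathfrak u(1)$ if $\K=\C$.
\end{enumerate}
All of these are $s$-representations up to the centre. In type (I) we have $\kappa=O(1/n)$. Indeed, in comparison with the standard representation of $\s(n)$, the operator norm is at most doubled, while the trace form is multiplied by a factor of order $n$. The centre contributes at most $2/\dim E$.

\begin{prop}\label{rigid}
For each $D$ there is a constant $w_0(D)$ such that:
\begin{enumerate}
\item An irreducible algebra of width greater than $w_0(D)$ is $D$-rigid or classical.
\item Let both projections of an algebra $\h\subset\so(E_1)\oplus\so(E_2)$ be classical of width greater than $w_0(D)$. If a simple ideal of $\h$ acts nontrivially on both $E_1$ and $E_2$, then $\h$ is $D$-rigid.
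\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose there is a sequence of counterexamples $\h\subset\so(E)$ whose widths tend to infinity. We pass to subsequences freely. We have $k=\dim E\to\infty$, and $k\leq(4D+2)\dim\h$ by Lemma \ref{estimates}(1),(2).

Let $p$ be the number of simple ideals, and let $\h_1$ be one of largest dimension. Let $V$ be an irreducible $\h_1$-submodule of $E\otimes\C$. Then
\[
2^p\leq2^{p-1}\dim V\leq k\leq(4D+2)(1+p\dim\h_1).
\]
Hence $\dim\h_1\to\infty$ and $\dim V=O(\dim\h_1)$. So $\h_1=\s(n)$ with $n\to\infty$. We use a standard consequence of Weyl's dimension formula. Up to duality, the only nontrivial irreducible modules of $\s(n)$ of dimension $o(n^3)$ are the standard module, the constituents of its symmetric and exterior squares, and the adjoint module.

Write $\h=\h_1\oplus\h_2$. The $\h_1$-module $E$ is isotypic. Thus $E=\K^{m\times w}$, where $\K^m$ is an irreducible real $\h_1$-module with commutant $\K$, and $\h_2\subset\g(w)$ is irreducible over $\K$. Here $m\to\infty$. With $\delta=\dim_\R\K$, Lemma \ref{estimates} gives
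\[
\sigma_1,\kappa_1\leq\frac1w,\qquad\sigma_2,\kappa_2\leq\frac1m,\qquad C_1C_2=\frac{2\dim\h_1}{\delta m^2}\cdot\frac{2\dim\h_2}{\delta w^2}.
\]

Suppose that $V$ is not the standard module or its dual. Then $\dim\h_1=O(m)$ and $\kappa_1=O(1/n)$, so $C_1C_2\to0$ and $\kappa\to0$. If $w\geq2$, then $\sigma\leq\frac12+o(1)$ and $\h$ is eventually $D$-rigid. If $w=1$, then $\h$ is of type (I). Both conclusions are excluded.

So $\h_1=\s(m)$, and $w\to\infty$ because the width does. Since $\h$ is not $D$-rigid, we get $C_1C_2\geq1-o(1)$. This means that $\dim\h_2\geq(1-o(1))\dim\g(w)$. Let $U$ be the standard complex module of $\g(w)$, and let $u=\dim U$. Then $\dim\h_2\geq(\frac12-o(1))u^2$. Under $\h_2$, the module $U$ is irreducible or has the form $U_1\oplus U_1^*$. In the second case, or if $U$ is a proper tensor product, we would have $\dim\h_2\leq\frac14u^2+4$. So $[\h_2,\h_2]$ is simple, and by the list above $U$ is its standard module or the dual. The invariant bilinear form (for $\K=\R,\HH$) or the dimension (for $\K=\C$) now forces $[\h_2,\h_2]=\s(w)$. Thus $\h$ is of type (II), a contradiction.

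(2) As the width of a classical algebra tends to infinity, so does $n$ or $\min(m,w)$. Hence $\kappa\to0$. Also $\sigma\leq o(1)$ for every ideal that omits a simple factor, by Lemma \ref{estimates}(2),(3). Nonzero elements have rank at least $2/\kappa$. After enlarging $w_0(D)$, we may therefore assume that all such ideals are $D$-rigid and that nonzero elements have rank greater than $2D$.

Let $Q\in U\otimes\h$ satisfy $(\partial Q)_U=0$, where $\codim U\leq D$, and put $U_i=U\cap E_i$. For $x\in U_1$ and $y,z\in U_2$, the cyclic sum reduces to $\la Q(x)y,z\ra$. So $Q(x)$ acts trivially on $E_2$, by \eqref{rank}. The elements of $\h$ that act trivially on $E_2$ form an ideal of $\h_{E_1}$ which omits a simple factor. Hence $Q|_{U_1}=0$, and likewise $Q|_{U_2}=0$. Now take $x\in U$ and $y,z\in U_i$. The cyclic sum gives $\la Q(x)y,z\ra=0$, so $Q(x)=0$ by \eqref{rank}.
\end{proof}

\section{Symmetric spaces: Proof of Theorem \ref{T1}}

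\subsection{The strategy}

In view of Proposition \ref{rigid}, we must show that a rigid holonomy algebra has no large irreducible summand. There are two stages.
\begin{enumerate}
\item At each point we extend $\alpha$ to a larger tangent space, so that $R_0$ becomes part of a tensor $R^{\hat\alpha}$ with values in a rigid subspace. Lemma \ref{bianchi} then bounds the ranks of $R_0$ and $\nabla f$.
\item We differentiate \eqref{eqricci} and find that the holonomy of $E$ is a representation, with bounded weights, of a subalgebra of $\mathfrak j$.
\end{enumerate}

\subsection{An algebraic lift}

\begin{prop}\label{lift}
For each $d$ there are constants $D(d)$ and $q(d)$ with the following property. Let $T$ be Euclidean, let $\alpha:T\times T\to E$ be symmetric, and let $F_1,\dots,F_d:T\to E$ be linear. Assume that $\epsilon=1$, or that $\epsilon=-1$ and $d=1$. Define $R_0$ and $\beta_s$ by \eqref{data}. Suppose that $R_0$ takes values in $\h+\f$, where $\h$ is $D(d)$-rigid and $\dim\f\leq d$. Then all $R_0(X,Y)$ and $\beta_sX$ have rank at most $q(d)$.
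\end{prop}

\begin{proof}
Put $p=2d^2+2d$ and $D(d)=(d+1)(p+d)$. Projecting $\alpha$ and the $F_s$ to a subspace of $E$ projects $R_0$ and the $\beta_s$. By \eqref{rank}, we may thus restrict all the data to subspaces of bounded codimension.

\smallskip
\emph{Step 1. We may assume that $\f=0$ and that $\h$ is $p$-rigid.}
The dimension of $(\h+\f)_U/\h_U$ is at most $d$ and does not increase when $U$ shrinks. So there is a subspace $U$, of codimension at most $d(p+d)$, such that this dimension is the same for all subspaces of codimension at most $p+d$ in $U$.

We claim that $(\h+\f)_U$ is $p$-rigid. Let $\f'$ be a complement of $\h_U$ in it, and let $U'\subset U$ have codimension at most $p$. An element of $U'\otimes(\h+\f)_U$ can be written as $Q+\sum_{i=1}^lu_i\otimes f_i$. Here $Q\in U'\otimes\h_U$, both families $u_i\in U'$ and $f_i\in\f'$ are independent, and $l\leq d$. Suppose its cyclic sum vanishes on $U'$. By Lemma \ref{division} for $\h_{U'}$, each $f_i$ lies in $\h$ on the orthogonal complement of the $u_i$ in $U'$. The choice of $U$ forces $l=0$, and then $Q=0$. This proves the claim. We rename $U$ and $(\h+\f)_U$ as $E$ and $\h$.

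\smallskip
\emph{Step 2. We may assume that $\h$ is $2d$-rigid and that there are $X_0,X_1\in T$ for which all the vectors $F_sX_0,F_sX_1$ are independent.}
For $a\in\R^d$ put $F_a=\sum a_sF_s$. As $X_0,X_1$ vary, the maps
\[
\Psi:\R^{2d}\to E,\qquad (a,b)\mapsto F_aX_0+F_bX_1,
\]
form a linear space. Let $\Psi_0$ have maximal rank in this space. Then every $\Psi$ maps $\ker\Psi_0$ into $\mathrm{im}\,\Psi_0$, since otherwise $\Psi_0+t\Psi$ would have larger rank for small $t\neq0$. So if $\Psi_0$ is not injective, some $F_a$ with $a\neq0$ vanishes on projection to $(\mathrm{im}\,\Psi_0)^\perp$. We restrict to this subspace, which has codimension less than $2d$.

An orthogonal transformation of the $F_s$ preserves $R_0$ and transforms the $\beta_s$ linearly. So we may assume that one $F_s$, and hence the corresponding $\beta_s$, is zero, and we discard it. This happens at most $d$ times, at a total cost of at most $2d^2$ dimensions.

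\smallskip
\emph{Step 3. The lift.}
Substitute \eqref{data} into $\partial Q^\alpha_X=0$. This gives
\[
\sum_sF_sX\wedge\beta_sX\in E\wedge\h\qquad\text{for all }X\in T.
\]
Apply Lemma \ref{division} at $X=X_0$ to obtain vectors $\eta_{st}=\eta_{ts}$, and put
\[
\gamma_sX=\beta_sX-\sum_tF_tX\wedge\eta_{st}.
\]
Then $\gamma_sX_0\in\h$. By the symmetry of $\eta_{st}$ we still have $\sum F_sX\wedge\gamma_sX\in E\wedge\h$ for all $X$. Polarization gives $\sum F_sX_0\wedge\gamma_sY\in E\wedge\h$. A second application of Lemma \ref{division} shows that all $\gamma_sY$ lie in $\h$ on the orthogonal complement of the $F_sX_0$. We restrict to this complement.

Enlarge $T$ orthogonally to a space $\hat T$ by adding vectors $\tau_s$ with $\la\tau_s,\tau_t\ra=\epsilon\delta_{st}$. By hypothesis $\hat T$ is Euclidean or Lorentzian. Extend $\alpha$ by
\[
\hat\alpha(X,\tau_s)=F_sX,\qquad\hat\alpha(\tau_s,\tau_t)=-\epsilon\,\eta_{st},
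\]
and put $\hat R=R^{\hat\alpha}$. For $X,Y\in T$ we get
\begin{equation}\label{hat}
\hat R(X,Y)=R_0(X,Y),\qquad\hat R(X,\tau_s)=\gamma_sX ,
\end{equation}
and these elements lie in $\h$.

\smallskip
\emph{Step 4. Conclusion.}
Polarize the identity $\partial Q^{\hat\alpha}_X=0$ at the pair $(X_1,\tau_t)$. By \eqref{hat} we obtain $\sum_sF_sX_1\wedge\hat R(\tau_t,\tau_s)\in E\wedge\h$. The vectors $F_sX_1$ are still independent. We apply Lemma \ref{division} and restrict to their orthogonal complement. Now all values of $\hat R$ lie in $\h$, which is still $0$-rigid. Hence $Q^{\hat\alpha}_X=0$ for all $X\in\hat T$, and $\hat R=0$ by Lemma \ref{bianchi}. By \eqref{hat}, on this last subspace $R_0=0$ and $\rk\beta_sX\leq2d$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

\begin{prop}\label{small}
There are constants $D_1(r)$ and $k_1(r)$ with the following property. Let $M\subset N$ be as in Theorem \ref{T1}, and let $E\subset\nu M$ be a parallel subbundle whose holonomy algebra $\h$ is $D_1(r)$-rigid. Then every irreducible summand of $E$ has dimension at most $k_1(r)$.
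\end{prop}

\begin{proof}
Write $Z\approx Z'$ if the rank of $Z-Z'$ is bounded in terms of $r$ only. Apply Proposition \ref{lift} at each point, with $\f=f(\mathfrak j)+(\Lambda^2TN_0)_E$, adding zero maps $F_s$ if necessary. By \eqref{eqricci} and \eqref{df},
\begin{equation}\label{approx}
R(X,Y)\approx f(\Omega(X,Y)),\qquad(\nabla_Xf)(j)\approx0 .
\end{equation}
The bounds here and below are not affected by increasing $D_1(r)$. We take $D_1(r)$ larger than all of them. Then an element of $\h$ which is $\approx0$ is zero.

Let $\mathcal J_i\subset\mathfrak j|_M$ be spanned by the values of the sections
\[
j=\nabla_{X_1}\cdots\nabla_{X_l}\big(\Omega(X,Y)\big),\qquad l\leq i,
\]
where $X,Y,X_1,\dots,X_l$ are vector fields on $M$. Shrink $M$ so that $\mathcal J_i$ has constant rank for $i\leq\rk\mathfrak j+1$. Then $\mathcal J=\mathcal J_i$ is parallel for some $i\leq\rk\mathfrak j$. Differentiating \eqref{approx} at most $i$ times shows that each of these sections satisfies $f(j)\approx\nabla_{X_1}\cdots\nabla_{X_l}(R(X,Y))$. The right-hand side lies in $\h$.

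Using a local frame of such sections, we obtain a smooth bundle map $\rho:\mathcal J\to\h$, uniquely determined by $\rho(j)\approx f(j)$. By \eqref{approx} we have $R=\rho(\Omega)$ and $(\nabla_X\rho)(j)\approx0$. So $\rho$ is parallel, and $\h=\rho(\mathcal J)$ by Ambrose--Singer.

Consider the elements $j\in\mathcal J$ such that $[j,j']\in\mathcal J$ and $\rho[j,j']=[\rho j,\rho j']$ for all $j'\in\mathcal J$. They form a parallel subbundle. It contains the values of $\Omega$, because the parallel map $\rho$ intertwines the curvatures $\mathrm{ad}\,\Omega$ and $\mathrm{ad}\,R$. So it is all of $\mathcal J$. Thus at each point $\mathcal J$ is a compact Lie algebra of bounded dimension, and $\rho$ is a representation.

It remains to bound the highest weight $\lambda$ of an irreducible constituent of $E\otimes\C$. Let $h$ be a simple coroot of $[\mathcal J,\mathcal J]$, and let $j=\sqrt{-1}\,h\in\mathcal J$. The space $T_pN\otimes\C$ is a sum of $\mathfrak j$-modules of dimension at most $2r$. So $j$, and therefore $f(j)$, has operator norm at most $2r$. Let $q$ bound the rank of $\rho(j)-f(j)$. Then at most $q$ eigenvalues of $\rho(j)$ have modulus greater than $2r$. But $\lambda(h),\lambda(h)-2,\dots,-\lambda(h)$ are eigenvalues of $\rho(h)$. Hence $\lambda(h)\leq2r+2q$. There are only finitely many possibilities for $[\mathcal J,\mathcal J]$ and for $\lambda$ restricted to it, and the proposition follows.
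\end{proof}

To prove Theorem \ref{T1}, put $w(r)=\max\{k_1(r),w_0(D_1(r))\}$. Decompose $\nu_pM$ orthogonally into irreducible summands, and let $\nu_s$ be the sum of those of width greater than $w(r)$. These summands have dimension greater than $k_1(r)$. By Proposition \ref{small}, the holonomy algebra is not $D_1(r)$-rigid on any one of them, nor on the sum of any two. By Proposition \ref{rigid}, each of them is classical, and no simple ideal acts on two of them. So the derived algebra acts on $\nu_s$ as the product of its restrictions to the summands. Hence $\nu_s$ is an $s$-representation up to the centre.\hfill$\Box$

\section{Complex space forms: Proof of Theorem \ref{T2}}

\subsection{Algebras of small width}

We need a version of Proposition \ref{lift}, for $d=1$, which covers algebras of bounded width. Throughout this subsection $E=\K^{m\times w}$ with $w\geq2$ and $m\geq2w+2$, and
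\[
\h=\g(m)+\h'\ \subset\ \g=\g(m)+\g(w).
\]
We assume that $\h'$ is irreducible over $\K$ and does not contain $\s(w)$. Then
\begin{equation}\label{wmin}
w\geq4,\ 3,\ 2\qquad\text{for }\K=\R,\ \C,\ \HH\text{ respectively.}
\end{equation}
In particular, a real subspace of codimension at most two in $W=\K^w$ contains two $\K$-independent vectors.

An element of $\g$ is a map $z\mapsto Az+zB$, and we call $B$ its \emph{right component}. If $\K=\C$, right components are taken modulo $i\R$, and we include $i\R$ in $\h'$. For a $\K$-subspace $V\subset\K^m$, let $E(V)$ be the space of matrices with columns in $V$. The projections of $\h$ and $\g$ to $E(V)$ are algebras of the same kind. For $a,b\in W$ put
\[
b\diamond a=ba^*-ab^*\in\g(w).
\]
If $b\neq0$, then $b\diamond a$ vanishes only for $a\in\R b$. For $\K=\C$ the same holds modulo $i\R$, since $\rk_\C(b\diamond a)\leq2<w$.

For $y\in E$, the map $G_y=G(y,\cdot)$ given by \eqref{grass} is a weak curvature tensor of $\g$. The right component of $G_y(xa^*)$ is $(-y^*x)\diamond a$.

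\begin{lema}\label{L}
Let $\dim_\K V\geq2$ and let $L:E(V)\to V$ be real linear. Put
\[
\phi_a(y,z)=\la Ly,za\ra-\la Lz,ya\ra .
\]
Suppose that $\phi_a\in\g_{E(V)}$ for two $\K$-independent vectors $a$. Then there is $b\in W$ such that $\phi_a(y,z)=\la y(b\diamond a),z\ra$ for all $a\in W$.
\end{lema}

\begin{proof}
Let $a$ be one of the two vectors. The form $\phi_a$ vanishes on $E_a=\{y\in E(V):ya=0\}$. An element of $\g_{E(V)}$ with this property is right multiplication by some $b_a\diamond a$. Hence $\la Ly-yb_a,za\ra$ is symmetric in $y,z$, which gives $Ly=yb_a$ for $y\in E_a$. The two spaces $E_a$ span $E(V)$. So $L$ commutes with all $\K$-linear maps of $V$, and $Ly=yb$ for some $b\in W$.
\end{proof}

\begin{lema}\label{tensor}\
\begin{enumerate}
\item Let $v_i$ be one or two independent vectors of $E$, and suppose that $\sum v_i\wedge\gamma_i\in E\wedge\g$. Let $V$ be the $\K$-orthogonal complement of the columns of the $v_i$. Then each $\gamma_i$ lies in $\g$ on $E(V)$.
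\item Let $v\in E$, possibly zero, and let $Q\in E\otimes\g$ satisfy $\partial Q=0$ on $v^\perp$. Then $Q\in G_y+v\otimes\g$ for some $y\in E$.
\end{enumerate}
\end{lema}

\begin{proof}
Let $Q\in E\otimes\g$, and write $Q(y)z=A(y)z+zB(y)$. Given $V$ and $x\perp V$, let $Ly$ be the projection of $A(y)x$ to $V$. For $y,z\in E(V)$, the cyclic sum of $Q$ at $(xa^*,y,z)$ equals
\begin{equation}\label{cyc}
\la Q(xa^*)y,z\ra-\phi_a(y,z).
\end{equation}

(1) Write $\sum v_i\wedge\gamma_i=\partial Q$. Then \eqref{cyc} vanishes whenever $xa^*$ is orthogonal to the $v_i$. This imposes at most two real conditions on $a$, so Lemma \ref{L} applies. It follows that $\iota_\xi\partial Q$ lies in $\g$ on $E(V)$ for every $\xi\perp E(V)$. Now let $\xi$ run through the basis of $\mathrm{span}\{v_i\}$ dual to the $v_i$.

(2) Given $x\in\K^m$, let $V$ be the orthogonal complement of $x$ and of the columns of $v$. By \eqref{cyc} and Lemma \ref{L}, there is $b(x)\in W$ with
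\[
B(xa^*)=b(x)\diamond a\qquad\text{whenever }xa^*\perp v.
\]
For $\mu\in\K$ we have $(x\mu+x')a^*=x(a\bar\mu)^*+x'a^*$ and $b\diamond(a\bar\mu)=(b\mu)\diamond a$. Therefore
\[
\big(b(x\mu+x')-b(x)\mu-b(x')\big)\diamond a=0
\]
for all $a$ in a real subspace of codimension at most two. This subspace has dimension at least two, so $b$ is $\K$-linear. After subtracting some $G_y$ we may assume that $b=0$. Then $Q(\xi)\in\g(m)$ for all $\xi\perp v$ of rank one.

These $\xi$ span $v^\perp$. Indeed, a matrix $v'$ orthogonal to all of them satisfies $v'a\in\R va$ for every $a$, so that $v'\in\R v$. Thus $Q(v^\perp)\subset\g(m)$.

Now let $\xi=xa^*\perp v$, and take $y,z\perp v$ with $ya=za=0$. The cyclic sum at $(\xi,y,z)$ reduces to $\la Q(\xi)y,z\ra$. By \eqref{rank}, $Q(\xi)$ has rank at most $2$ on $\{y\in E:ya=0\}$. By \eqref{wmin}, a nonzero element of $\g(m)$ has real rank at least $4$ there. So $Q(\xi)=0$, and $Q$ vanishes on $v^\perp$.
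\end{proof}

We call $\h$ \emph{special} if $\K=\R$ and $\h'=\mathfrak u(2)\subset\so(4)$.

\begin{lema}\label{codim}
If $y\neq0$, then $G_y^{-1}(\h)$ has codimension at least $2$ in $E$. The codimension is at least $3$ unless $\h$ is special.
\end{lema}

\begin{proof}
Choose $x$ with $b=-y^*x\neq0$. It suffices to bound the real codimension of $W_0=\{a:b\diamond a\in\h'\}$ from below. If $\K=\R$ and $w=4$, then $\h'$ is $\su(2)$ or $\mathfrak u(2)$, and $W_0$ is $\R b$ or $\C b$ respectively. In the other cases, suppose that $\codim W_0\leq2$.

If $\K=\HH$ and $w=2$, then $\dim\h'\geq5$. The only such proper subalgebra of $\mathfrak{sp}(2)$ is $\mathfrak{sp}(1)\oplus\mathfrak{sp}(1)$, which is reducible.

In the remaining cases, identify $b\diamond(b\K)^\perp$ with a tangent space of $\K P^{w-1}$. Its intersection with $\h'$ is a Lie triple system of codimension at most two. The totally geodesic submanifolds of $\K P^{w-1}$ are the standard projective subspaces over $\K$ and its division subalgebras, and the great spheres in a projective line \cite{Wo}. So there are only two possibilities.

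In the first, $\K=\C$, $w=3$ and $\h'\supset\so(3)$, with $b$ real. Since $\so(3)$ is maximal in $\su(3)$, we have $\h'=\so(3)\oplus i\R$. Then $W_0=\R^3$ has codimension three.

In the second, $\h'$ contains $\s(W_1)$, where either $W_1=\R^{w-2}$ with $w\geq5$, or $W_1=\C^{w-1}$. The complement of $\s(W_1)$ in $\g(w)$ is the sum of $\mathrm{Hom}(W_1^\perp,W_1)$ and a trivial module. The nontrivial part of its intersection with $\h'$ is $\mathrm{Hom}(W_2,W_1)$, for some subspace $W_2\subset W_1^\perp$. Then $W_1\oplus W_2$ is $\h'$-invariant. Irreducibility gives $W_2=W_1^\perp$, so $\h'\supset\s(w)$, a contradiction.
\end{proof}

\begin{prop}\label{lift2}
Let $\alpha$, $F$ and $\epsilon=\pm1$ be as in Proposition \ref{lift} with $d=1$. Suppose that $R_0$ takes values in $\h+\R f$ for some $f\in\Lambda^2E$. Then the ranks of $R_0(X,Y)$ and $\beta X$ are bounded in terms of $w$ only.
\end{prop}

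\begin{proof}
We may assume that $m>6w+32$. Suppose first that $f$ lies in $\g$ on some $E(V)$ with $\codim_\K V\leq3w$. We then restrict to $E(V)$, so that $f\in\g$, and call this case (A). Otherwise we are in case (B).

In case (B), let $Q\in E\otimes\g$ and suppose that the cyclic sum of $Q+u\otimes f$ vanishes on $v^\perp$. Then $u\in\R v$ by Lemma \ref{tensor}(1). This remains true after restriction to any $E(V)$ with $\codim_\K V\leq w$. So in both cases Lemma \ref{tensor}(2) holds with $\g+\R f$ in place of $\g$, before and after such a restriction.

In particular, if $v\neq0$ and $v\wedge\gamma\in E\wedge(\g+\R f)$, then $\gamma\in\g+\R f+v\wedge E$. This is the only property used in Step 3 of Proposition \ref{lift} when $d=1$. If $F\neq0$, choose $X_0$ with $FX_0\neq0$ and carry out that step. Then restrict to $E(V)$, where $V$ is the orthogonal complement of the columns of $FX_0$. If $F=0$, take $\eta=0$. We obtain $\hat\alpha$ on $\hat T=T\oplus\R\tau$ such that \eqref{hat} holds and $\hat R$ takes values in $\g+\R f$. By Lemma \ref{bianchi},
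\[
Q^{\hat\alpha}_X=G_{y(X)}\qquad\text{for }X\in\hat T ,
\]
with some $y(X)\in E$. It is enough to prove that $y(X)=0$ for all $X$, since then $\hat R=0$.

\smallskip
\emph{Suppose that $\h$ is not special, or that we are in case \textup{(B)}.} For $X\in T$ we have
\begin{equation}\label{QX}
Q^{\hat\alpha}_X-\epsilon\,FX\otimes\hat R(X,\tau)\in E\otimes(\h+\R f).
\end{equation}
So $G_{y(X)}$ maps a subspace of codimension at most two into $\h$. In case (B) it maps all of $(FX)^\perp$ into $\g\cap(\h+\R f)=\h$. Lemma \ref{codim} gives $y(X)=0$ for $X\in T$. By \eqref{QX}, $\hat R(X,\tau)\in\h+\R f$ if $FX\neq0$. Hence this holds for all $X$, because $\hat R(X,\tau)=0$ when $F=0$. So all values of $\hat R$ lie in $\h+\R f$. For every $X\in\hat T$, the map $G_{y(X)}$ now sends a hyperplane into $\h$. Lemma \ref{codim} gives $y(X)=0$.

\smallskip
\emph{Suppose that $\h$ is special and $f\in\g$.} Choose a complex structure $I\in\so(4)$ orthogonal to $\h+\R f$. Let $\hat A_\xi$ be the shape operators of $\hat\alpha$. Since $\hat R$ takes values in $\g$, the operators $\hat A_{xa^*}$ and $\hat A_{x'c^*}$ commute if $x\perp x'$ and $a\perp c$. For the same reason, for unit vectors $x$ and $a$, the operator
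\[
P_a=[\hat A_{xa^*},\hat A_{x(Ia)^*}]
\]
does not depend on $x$. So $P_a$ commutes with $\hat A_{x'c^*}$ for all $x'$ and all $c\perp a,Ia$. For such a unit vector $c$, the operator $P=P_a+P_c$ represents the $I$-component of $\hat R$. That component vanishes on $T\times T$, so $P=\tau\wedge X'$ for some $X'\in T$.

Assume that $P\neq0$. Its image $\Pi$ is a nondegenerate plane. The operators $P_a$ and $P_c$ commute, so they preserve $\Pi$, and $P_a|_\Pi=t(a)P|_\Pi$ with $t(a)+t(c)=1$. By continuity we can choose $a$ with $t(a)=\frac12$. Then $P_c=P_a$ on $\Pi$ and $P_c=-P_a$ on $\Pi^\perp$.

Let $\pm\lambda\neq0$ be the eigenvalues of $P_a|_\Pi$, and put $K_\pm=\ker(P_a\mp\lambda)\subset\hat T\otimes\C$. On $K_\pm$ the operator $P_c$ is a commutator, so it has trace zero. It has the eigenvalue $\pm\lambda$ once, and all its other eigenvalues are $\mp\lambda$. Hence $\dim K_\pm=2$. Since $P_a^2=P_c^2$ commutes with every $\hat A_\xi$, the four-dimensional space $K=K_+\oplus K_-$ is invariant under every $\hat A_\xi$. The vector $x$ ranges over a space of dimension greater than $32$. So $\hat A_{xa^*}|_K=0$ for some unit vector $x$. This gives $P_a|_K=0$, a contradiction.

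Thus $P=0$, and all values of $G_{y(X)}$ are orthogonal to $I$. By \eqref{grass} this means that $y(X)I=0$, so $y(X)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

The flat case is Olmos' theorem. Otherwise \eqref{eqricci} and \eqref{df} read
\[
R=R_0+\omega f,\qquad\nabla_Xf=\beta X,\qquad\text{where } f=J_E .
\]
On a $CR$-submanifold the form $\omega$ has constant rank, so it vanishes either everywhere or nowhere. In the analytic case we arrange the same by passing to an open subset.

Suppose that $\dim E$ is large, and that $\h$ is neither transitive nor an $s$-representation up to the centre. We claim that there are a number $q$ and a simple ideal $\mathfrak k\subset\h$ such that:
\begin{enumerate}
\item[(i)] $R_0(X,Y)$ and $\nabla_Xf$ have rank at most $q$ at every point;
\item[(ii)] elements of $\h$ of rank at most $3q$ have no component in $\mathfrak k$.
\end{enumerate}
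Let $D=\max\{D(1),3q(1)\}$. If $\h$ is $D$-rigid, Proposition \ref{lift} gives the claim for any simple ideal.

If $\h$ is not $D$-rigid, Proposition \ref{rigid} gives $\h=\s(m)\oplus\h'$ with $w\leq w_0(D)$, so $m$ is large. Our assumption implies that $w\geq2$ and $\h'\not\supset\s(w)$. Proposition \ref{lift2} gives (i), with $q$ independent of $m$. By \eqref{wmin} and irreducibility, $\h'$ is not abelian. Let $\mathfrak k$ be a simple ideal of $\h'$. The eigenvalues of $z\mapsto Az+zB$ are the sums of those of $A$ and those of $B$. If $B$ has a component in $\mathfrak k$, it has two distinct eigenvalues, so this map has rank at least $m$. This gives (ii) as soon as $m>3q$.

If $\omega\equiv0$, then (i) and (ii) show that $R$ has no component in $\mathfrak k$. If $\omega$ vanishes nowhere, choose local fields with $\omega(X,Y)=1$ and put $Z=R(X,Y)$. Then $\rk(Z-f)\leq q$. So the values of $R-\omega Z$ have rank at most $2q$, and those of $\nabla Z$ have rank at most $3q$. By (ii), the $\mathfrak k$-components satisfy $R_{\mathfrak k}=\omega Z_{\mathfrak k}$ and $\nabla Z_{\mathfrak k}=0$. The first equation shows that $Z_{\mathfrak k}$ is globally defined. Being parallel, it commutes with $\h$. Since $\mathfrak k$ is simple, $Z_{\mathfrak k}=0$.

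In both cases $R_{\mathfrak k}=0$, which contradicts the Ambrose--Singer theorem.\hfill$\Box$

\begin{rem}
Analyticity was used only to pass to open subsets. So for any smooth submanifold, Theorems \ref{T1} and \ref{T2} hold for the local normal holonomy group, on the dense open set where its dimension is locally constant \cite[II.10]{KN}. Theorem \ref{T2} also holds as stated for every smooth $M$ with $\dim M>\codim M$, because $\omega$ then vanishes nowhere.
\end{rem}

\section{Examples: Proof of Theorem \ref{T3}}

\subsection{Totally real surfaces}

Let $k=4$ or $8$, and let $\h=\su(2)$ or $\mathfrak{spin}(7)$ respectively. Write $\so(k)=\h\oplus\mathfrak m$ orthogonally. The space $\mathfrak m$ has dimension $k-1$ and consists of multiples of complex structures. So for every unit vector $a$, the map $I\mapsto Ia$ is a homothety of $\mathfrak m$ onto $a^\perp$, with ratio independent of $a$. This has two consequences. The map $b\mapsto(a\wedge b)_{\mathfrak m}$ is onto $\mathfrak m$, with kernel $\R a$. Also, for $I\in\mathfrak m$, the element $(a\wedge Ia)_{\mathfrak m}$ does not depend on $a$.

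Consider a surface of codimension $k$ in a non-flat complex space form. Take an orthonormal tangent frame $e_1,e_2$, and identify the normal spaces with $\R^k$ by an orthonormal normal frame. Put $\alpha_{ij}=\alpha(e_i,e_j)$, $u_i=(Je_i)^\perp$ and $\theta=\la Je_1,e_2\ra$. Then
\begin{align*}
R(e_1,e_2)&=(\alpha_{11}-\alpha_{22})\wedge\alpha_{12}+\epsilon\,u_1\wedge u_2-2\epsilon\theta f,\\
d\theta(e_i)&=\la\alpha_{i2},u_1\ra-\la\alpha_{i1},u_2\ra .
\end{align*}
For $k=4$ and $\theta=0$, the condition $R\in\h$ has the form of the ADHM equation \cite{ADHM}, with $u_1,u_2$ as the framing. This suggests that it has nontrivial solutions.

\smallskip
\emph{The Cauchy problem.} Where $\la\alpha_{12},u_1\ra\neq0$, the equations
\begin{equation}\label{CK}
R(e_1,e_2)_{\mathfrak m}=0,\qquad d\theta(e_2)=0
\end{equation}
have a unique solution $\alpha_{22}$, which is analytic in the other quantities. Write the surface as a graph $v(x,y)$ in analytic coordinates, with $e_1$ proportional to $\partial_x$. Require also that the normal frame be parallel along $\partial_y$.

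The vectors $\alpha_{11}$ and $\alpha_{12}$ do not involve $v_{yy}$, while $\alpha_{22}$ is an invertible affine function of $v_{yy}$. So we have a first order Cauchy--Kovalevskaya system for $v,v_x,v_y$ and the normal frame. Suppose that along $y=0$ we have $\theta=0$ and the normal frame is parallel. Then the solution is totally real, by the second equation in \eqref{CK}. Its normal connection form is $\varphi\,dx$, where $\varphi(x,0)=0$ and $\partial_y\varphi\in\h$. So its normal holonomy algebra is contained in $\h$.

\smallskip
\emph{The initial data.} Let $a,z:[0,1]\to\R^k$ be analytic, with $|a|=1$, and let $\delta\geq0$. Put
\[
\alpha_{12}=\delta a,\qquad\alpha_{11}=z+\big(\delta\la a,u_1\ra-\la z,u_2\ra\big)u_2 .
\]
Solve the ordinary differential equations for a framed curve with velocity $e_1$, with $\overline\nabla_{e_1}e_i=\alpha_{1i}$, and with the derivatives of the normal frame in $\mathrm{span}\{e_1,e_2\}$. They preserve the condition $\theta=0$, which we impose at the initial point. If $\delta\la a,u_1\ra>0$ on $[0,1]$, we get admissible Cauchy data in the Fermi coordinates of this framed curve.

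Let $I(x)\in\mathfrak m$ be the complex structure with $Iu_1=u_2$. Along the curve, $R(e_1,e_2)$ is the only element of $\h$ in $\epsilon\,u_1\wedge u_2+a\wedge\R^k$. This element is
\begin{equation}\label{values}
\epsilon\,(u_1\wedge Iu_1-a\wedge Ia).
\end{equation}
The normal frame is parallel along the curve, so all these values lie in the holonomy algebra. For fixed $I$ and $u_1$, and for $a$ in any open subset of the sphere, the elements \eqref{values} span $\su(\R^k,I)$.

We first choose smooth $a,z$ and take $\delta=0$. Then $u_1$ and $u_2$ are constant on intervals where $z=0$. If $z$ is nonzero and orthogonal to $u_1,u_2$, then $u_1'=Jz\neq0$ and $u_2'=0$, so $I'\neq0$. We can thus choose $z$ so that $I$ has constant values $I_0$ and $I_1\neq\pm I_0$ on two intervals where $z=0$. Then we choose $a$, with $\la a,u_1\ra>0$, so that the values \eqref{values} span both $\su(\R^k,I_0)$ and $\su(\R^k,I_1)$.

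For $k=4$ the span has dimension $3$. For $k=8$ these are two different copies of $\su(4)$, so the span has dimension at least $16$. These lower bounds and the inequality $\la a,u_1\ra>0$ persist for small $\delta>0$ and for close analytic approximations of $a$ and $z$. A proper subalgebra of $\mathfrak{spin}(7)$ has dimension at most $15$. So in both cases the holonomy algebra is $\h$. This proves (1).

\subsection{Grassmannians}

We use the construction of universal connections \cite{NR}. Let $H\subset SO(r)$ be the connected group with Lie algebra $\h'$. Let $u$ be the $(l+1)r\times r$ matrix with blocks $c_0g_0,\dots,c_lg_l$, where $g_0=1$, $g_i\in H$, $c_i>0$ and $\sum c_i^2=1$. The column spans of these matrices form an analytic submanifold $M\subset G_r(\R^{m+r})$. The tautological bundle $\gamma$ has connection form $u^*du=\sum c_i^2g_i^{-1}dg_i$ over $M$. So its holonomy algebra lies in $\h'$.

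At a point where all $g_i=1$ we have $\gamma^\perp=c^\perp\otimes\R^r$ and $TM=c^\perp\otimes(\R1\oplus\h')$. By \eqref{grass}, the curvature of $\gamma$ spans $\h'$. The curvature of $\gamma^\perp$ takes the values
\[
E_{ij}\otimes B-E_{ji}\otimes B^*,\qquad i\neq j,\quad B\in\R1\oplus\h',
\]
where the $E_{ij}$ are matrix units for $c^\perp\cong\R^l$. Since $l\geq3$, taking brackets yields the same elements for all $B$ in the associative algebra generated by $\h'$. By absolute irreducibility this algebra is $\R^{r\times r}$. So $\gamma^\perp$ has holonomy algebra $\so(m)$. This algebra is simple and has larger dimension than $\h'$. Hence $\mathrm{Hom}(\gamma,\gamma^\perp)$ has holonomy algebra $\so(m)\oplus\h'$ over $M$.

The real Grassmannian is totally geodesic and Lagrangian in $G_r(\C^{m+r})$. So $J\,\mathrm{Hom}(\gamma,\gamma^\perp)$ is a parallel subbundle of the normal bundle of $M$ in the complex Grassmannian. This proves (2).

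\subsection{Quaternionic hyperbolic spaces}

We use submanifolds studied by D\'{\i}az-Ramos and Dom\'{\i}nguez-V\'azquez \cite{DD}, which extend those of Berndt and Br\"uck \cite{BB}. Regard $\HH H^{k+1}$ as a solvable group with Lie algebra $\R B\oplus\mathfrak v\oplus\mathfrak z$, where $\mathfrak v=\HH^k$ and $\mathfrak z=\mathrm{Im}\,\HH$. For $U,V\in\mathfrak v$ and $Y\in\mathfrak z$, the nonzero brackets are given by
\[
[B,V]=\tfrac12V,\qquad[B,Y]=Y,\qquad\la[U,V],Y\ra=\la J_YU,V\ra ,
\]
where $[U,V]\in\mathfrak z$ and $J_Y$ is scalar multiplication by $Y$.

For any real subspace $E\subset\mathfrak v$, the subgroup $M$ with Lie algebra $\R B\oplus(\mathfrak v\ominus E)\oplus\mathfrak z$ is a homogeneous minimal submanifold \cite[Section 4.1]{DD}. By the Koszul formula, its normal connection on left-invariant fields $\xi\in E$ is
\[
\nabla^\perp_B\xi=\nabla^\perp_V\xi=0,\qquad\nabla^\perp_Y\xi=-\tfrac12(J_Y)_E\,\xi .
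\]
Hence $R(B,Y)=\frac12(J_Y)_E$. So the normal holonomy algebra is exactly the Lie algebra generated by the $(J_Y)_E$. The holonomy group is connected, because $M$ is simply connected.

Let $Z_1,Z_2,Z_3\in\so(k)$ be arbitrary. For small $t>0$, the quaternionic Hermitian matrix $1+t(\mathbf iZ_1+\mathbf jZ_2+\mathbf kZ_3)$ is positive definite. So it is the Gram matrix of a basis of $\HH^k$. This basis is orthonormal over $\R$. If $E$ is its real span, then the $(J_Y)_E$ span the same space as $Z_1,Z_2,Z_3$. Every semisimple Lie algebra is generated by two elements \cite{Ku}. This proves (3).\hfill$\Box$

\begin{rem}
In this example the space $\hat T$ of Proposition \ref{lift} would have index three, and the second assertion of Lemma \ref{bianchi} fails. The same construction in $\C H^{k+1}$ realizes every one-parameter subgroup of $SO(k)$. So in a complex space form the restricted normal holonomy group need not be compact, and it need not be a product over the summands $E_i$ of Theorem \ref{T1}.
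\end{rem}

\begin{thebibliography}{ADHM}

\bibitem[AD]{AD} D. V. Alekseevsky and A. J. Di Scala, \emph{The normal holonomy group of K\"ahler submanifolds}, Proc. London Math. Soc. 89 (2004), 193--216.

\bibitem[ADHM]{ADHM} M. F. Atiyah, V. G. Drinfeld, N. J. Hitchin and Yu. I. Manin, \emph{Construction of instantons}, Phys. Lett. A 65 (1978), 185--187.

\bibitem[BGP]{BGP} L. Bedulli, A. Gori and F. Podest\`a, \emph{Maximal totally complex submanifolds of $\HH P^n$: homogeneity and normal holonomy}, arXiv:0810.0173.

\bibitem[BB]{BB} J. Berndt and M. Br\"uck, \emph{Cohomogeneity one actions on hyperbolic spaces}, J. Reine Angew. Math. 541 (2001), 209--235.

\bibitem[BCO]{BCO} J. Berndt, S. Console and C. Olmos, \emph{Submanifolds and holonomy}, 2nd ed., CRC Press, 2016.

\bibitem[CO]{CO} S. Casta\~neda-Montoya and C. Olmos, \emph{Normal holonomy of complex hyperbolic submanifolds}, arXiv:2506.11323.

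\bibitem[CDO]{CDO} S. Console, A. J. Di Scala and C. Olmos, \emph{A Berger type normal holonomy theorem for complex submanifolds}, Math. Ann. 351 (2011), 187--214.

\bibitem[DD]{DD} J. C. D\'{\i}az-Ramos and M. Dom\'{\i}nguez-V\'azquez, \emph{Isoparametric hypersurfaces in Damek--Ricci spaces}, Adv. Math. 239 (2013), 1--17.

\bibitem[DV]{DV} A. J. Di Scala and F. Vittone, \emph{The normal holonomy of $CR$-submanifolds}, Osaka J. Math. 54 (2017), 17--35; arXiv:1311.5778.

\bibitem[Ga]{Ga} A. S. Galaev, \emph{The spaces of curvature tensors for holonomy algebras of Lorentzian manifolds}, Differential Geom. Appl. 22 (2005), 1--18.

\bibitem[KN]{KN} S. Kobayashi and K. Nomizu, \emph{Foundations of differential geometry}, Vol. I, Interscience, 1963.

\bibitem[Ku]{Ku} M. Kuranishi, \emph{On everywhere dense imbedding of free groups in Lie groups}, Nagoya Math. J. 2 (1951), 63--71.

\bibitem[La]{La} K. L\"arz, \emph{On the normal holonomy representation of spacelike submanifolds in pseudo-Riemannian space forms}, arXiv:0812.1993.

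\bibitem[Le]{Le} T. Leistner, \emph{On the classification of Lorentzian holonomy groups}, J. Differential Geom. 76 (2007), 423--484.

\bibitem[NR]{NR} M. S. Narasimhan and S. Ramanan, \emph{Existence of universal connections}, Amer. J. Math. 83 (1961), 563--572.

\bibitem[Ol90]{Ol90} C. Olmos, \emph{The normal holonomy group}, Proc. Amer. Math. Soc. 110 (1990), 813--818.

\bibitem[Ol05]{Ol05} C. Olmos, \emph{A geometric proof of the Berger holonomy theorem}, Ann. of Math. 161 (2005), 579--588.

\bibitem[Si]{Si} J. Simons, \emph{On the transitivity of holonomy systems}, Ann. of Math. 76 (1962), 213--234.

\bibitem[Wo]{Wo} J. A. Wolf, \emph{Elliptic spaces in Grassmann manifolds}, Illinois J. Math. 7 (1963), 447--462.

\end{thebibliography}

\end{document}
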